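\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\newcommand{\real}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ipo}{\int_{\partial\Omega}}
\newcommand{\nas}{\nabla_s}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Ae}{\mathbf{A}_e}
\newcommand{\Ah}{\mathbf{A}_h}
\newcommand{\CV}{\mathcal{C}_V}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hth}{\hat\theta}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Phase transitions in porous media\\ in the whole subcritical range}
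\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quasistatic system of Gavioli and Krej\v c\'{\i} for the flow,
freezing and melting of water in a visco-elasto-plastic porous solid with
Preisach hysteresis. Global solutions are constructed for large data whenever the
heat capacity and the heat conductivity grow at least like $\theta^b$ and
$\theta^k$ with $2b+3k>1$. This is the whole range in which the energy is
subcritical; previously $b\ge 1/2$ and $k>1$ were required. No upper bounds on
these coefficients are needed, the phase relaxation time may be constant, and the
pressure-saturation curve may approach its limits at any power rate. The pressure
is bounded, and the temperature is bounded in every $L^q$ with $q<\infty$,
uniformly in time.
\end{abstract}

\section*{Introduction}

Water that freezes in the pores of soil or concrete expands, and the resulting
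pressure interacts with the flow, the deformation of the skeleton, and the
temperature. A thermodynamically consistent model of this process was derived by
Krej\v c\'{\i}, Rocca and Sprekels \cite{krs}, building on the models without
phase change in \cite{ak,dkr}. They proved global existence in the absence of
shear stresses and hysteresis. Gavioli and Krej\v c\'{\i} \cite{gk} then solved
the full problem, with an elastoplastic skeleton and a Preisach law between
pressure and saturation. To our knowledge, theirs is still the only existence
theorem for the full system. The later paper \cite{gk2} treats a more degenerate
hysteresis, but without temperature, shear stresses, or phase change.

The result of \cite{gk} rests on four structural restrictions. The heat capacity
has to lie between multiples of $1+\theta^b$ and $1+\theta^{\hat b}$ with
$1/2\le b<\hat b<1$. The heat conductivity has to grow like $\theta^k$ with some
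$k>1$ at least, and is subject to an upper bound. The phase relaxation time has
to be comparable to $1+\theta+|\dive u|^2$, where $u$ is the displacement.
Finally, the slope of the reversible part of the saturation curve has to dominate
a multiple of $(1+|p|)^{-1-\nu}$ with $\nu\le1/2$.

We replace the first two restrictions by lower bounds with the single condition
\[
2b+3k>1,
\]
we allow the relaxation time to be constant, and we admit every $\nu>0$. (For
$\nu>1$ we ask for a matching upper bound.) In particular, either the heat
capacity or the heat conductivity may be constant. Both may be constant if the
thermal expansion coefficient is small and the relaxation time grows like a power
of $\theta$ larger than $1/3$. The notion of solution is not weakened: the energy
balance holds as an equation, and the hysteresis operators act on absolutely
continuous inputs.

The condition $2b+3k>1$ comes from scaling. To leading order the strain rate is a
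singular integral of $\theta$, so the energy balance has the form
$\theta^b\theta_t-\dive(\theta^k\nabla\theta)=\Sigma$ with $\Sigma$ quadratic in
$\theta$. This equation is invariant under
$\theta\mapsto\lambda\theta(\lambda^{(1-k)/2}x,\lambda^{1-b}t)$, which multiplies
the energy $\int\theta^{1+b}$ by $\lambda^{(2b+3k-1)/2}$. For $k=0$ our condition
reads $b>1/2$, which is the threshold known for thermoviscoelasticity without a
fluid \cite{rou,pz}. Below that threshold, Winkler \cite{win} has recently
obtained generalized solutions of the fluid-free system, with inequalities in
place of the heat equation. We do not settle the case of constant heat capacity
and constant conductivity with arbitrary thermal expansion, and we do not claim
that solutions break down when $2b+3k\le1$. Uniqueness also remains open.

In \cite{krs,gk} the pressure is bounded first and the temperature is improved
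afterwards. In our range the energy gives too little information for this, and we
estimate both at once in terms of a high $L^q$-norm $\Theta$ of the temperature.
There are two main steps. The first shows that the set where the pressure is
large has small measure at every time. For $\nu>1$ the energy does not see this
set, and we show instead that it loses a definite volume whenever the level is
raised by a fixed factor. The second step controls the heat produced by
diffusion, hysteresis and phase change on the set where the temperature is large.
It uses the local energy balance of the fluid on dyadic time scales, so that the
degeneracy of the mass balance costs only a power of $\log\Theta$.

Several ingredients are borrowed. The cut-off follows \cite{krs,gk}, and the time
discretization follows \cite{vis}. The level set arguments go back to De Giorgi
and Stampacchia, and the truncation estimates to Boccardo and Gallou\"et
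\cite{bg}. Estimating a Joule-type heat source through the bounded potential that
generates it is familiar from the thermistor problem, see \cite{xu,ly}. Summing a
critical estimate over logarithmically many scales is in the spirit of
\cite{brg}.

The paper is organized as follows. Sections~\ref{mod} and \ref{hys} present the
model and the Preisach operator. The hypotheses and the main Theorem~\ref{t1} are
in Section~\ref{sta}. In Section~\ref{cut} we solve a system cut off at a level
$R$. Section~\ref{est} contains the estimates independent of $R$, and in
Section~\ref{lim} we let $R\to\infty$.

\section{The model}\label{mod}

Let $\Omega\subset\real^3$ be a bounded connected domain of class $C^{1,1}$, let
$T>0$, and put $\Omega_T=\Omega\times(0,T)$. The unknowns are the capillary
pressure $p$, the displacement $u$, the absolute temperature $\theta$, and the
liquid fraction $\chi\in[0,1]$. We write $\ve=\nas u$ for the symmetric gradient
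of $u$ and
\[
\rho=\chi+\rho^*(1-\chi)\in[\rho^*,1],
\]
where $\rho^*\in(0,1)$ is the density of ice relative to water. The balances of
mass, momentum and energy and the phase dynamics of \cite{gk} are
\begin{align}
\big(\rho\,(G[p]+\dive u)\big)_t&=\dive(\mu(p)\nabla p),\label{e1}\\
-\dive(\BB\ve_t+P[\ve])+\nabla\big(\rho p+\beta(\theta-\theta_c)\big)&=g,\label{e2}\\
\CV(\theta)_t-\dive(\kappa(\theta)\nabla\theta)&=\Sigma,\label{e3}\\
\gamma(\theta,\dive u)\chi_t+\partial I_{[0,1]}(\chi)&\ni F,\label{e4}
\end{align}
where the heat source and the driving force are
\begin{align*}
\Sigma&=\BB\ve_t:\ve_t+\|D_P[\ve]_t\|_*+\mu(p)|\nabla p|^2+\rho|D_0[p]_t|
 +\gamma\chi_t^2-\frac{L}{\theta_c}\theta\chi_t-\beta\theta\dive u_t,\\
F&=(1-\rho^*)\big(pG[p]-U_G[p]+p\dive u\big)+L\Big(\frac{\theta}{\theta_c}-1\Big).
\end{align*}
Here $L,\theta_c>0$ are the latent heat and the melting temperature,
$\beta\in\real$ is the thermal expansion coefficient, $\BB$ is the viscosity
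tensor, and $g$ is a volume force. The functions $\mu$, $\kappa$, $\gamma$ are
the permeability, the heat conductivity and the relaxation time, and
$\CV(\theta)=\int_0^\theta c_V$ with heat capacity $c_V$. The operators
$G,U_G,D_0$ and $P,D_P$ are defined in Sections~\ref{hys} and \ref{sta}. The
initial and boundary conditions are
\begin{gather}
(p,u,\theta,\chi)|_{t=0}=(p^0,u^0,\theta^0,\chi^0),\label{ini}\\
u=0,\quad \mu(p)\partial_np=\alpha(p^*-p),\quad
\kappa(\theta)\partial_n\theta=\omega(\theta^*-\theta)\quad\text{on }\partial\Omega.\notag
\end{gather}
By \eqref{e4}, at almost every point either $\chi_t=0$ or $\gamma\chi_t=F$. Hence
\begin{equation}\label{chi}
\gamma\chi_t^2=F\chi_t,\qquad \gamma|\chi_t|\le|F|.
\end{equation}

\section{Hysteresis in capillarity phenomena}\label{hys}

For $r>0$ let $Q_r$ be the projection of $\real$ onto $[-r,r]$, and put
$N_r(v)=v-Q_r(v)$. The \emph{play} with input $p\in W^{1,1}(0,T)$ is the solution
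$\xi_r$ of
\[
|p-\xi_r|\le r,\qquad (\xi_r)_t\,(p-\xi_r-z)\ge0\quad\forall z\in[-r,r],\qquad
\xi_r(0)=N_r(p(0)).
\]
The map $p\mapsto\xi_r$ is causal and $1$-Lipschitz in the maximum norm. For
a.e.\ $t$ with $(\xi_r)_t\ne0$ we have $(\xi_r)_t=p_t$ and
$p-\xi_r=r\operatorname{sign}p_t$, see \cite[Chapter~II]{kb}. We set
$G[p]=f(p)+G_0[p]$ and $U_G[p]=\int_0^pvf'(v)\dd v+U_0[p]$, where
\[
\big(G_0[p],U_0[p],D_0[p]\big)=\int_0^\infty\!\!\int_0^{\xi_r}(1,v,r)\,\psi(r,v)\dd v\dd r .
\]

\begin{hypo}\label{h0}
The function $f\in C^1(\real)$ is bounded and $0<f'\le f^\sharp$. The density
$\psi$ belongs to $L^1((0,\infty)\times\real)$, and $0\le\psi(r,v)\le\psi^*(r)$
with $\int_0^\infty(1+r^2)\psi^*(r)\dd r<\infty$.
\end{hypo}

The properties of the play imply that $G$ is bounded, that $G_0$ and $U_0$ are
continuous from $L^2(\Omega;C[0,T])$ to $L^2(\Omega;C[0,T])$ and
$L^1(\Omega;C[0,T])$, respectively, and that
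\begin{equation}\label{pre}
G_0[p]_t\,p=U_0[p]_t+|D_0[p]_t|,\qquad G_0[p]_t\,p_t\ge0,\qquad
|G_0[p]_t|+|D_0[p]_t|\le C|p_t|.
\end{equation}
Treating $r\le1+|p|$ and $r>1+|p|$ separately and using $|\xi_r|\le|p|+r$, we also
obtain
\begin{equation}\label{UG}
\int_0^pvf'(v)\dd v\le U_G[p]\le C(1+|p|).
\end{equation}

We need a variant of the nonlinear energies of \cite[Section~2]{gk} whose size is
controlled by the present value of the input. For an odd, nondecreasing, locally
Lipschitz function $\phi$ put
\[
U_\phi[p]=\int_0^p\phi(v)f'(v)\dd v
 +\int_0^\infty\!\!\int_0^{\xi_r}\phi(N_r(v))\psi(r,v)\dd v\dd r .
\]

\begin{lemma}\label{lU}
For every $p\in W^{1,1}(0,T)$ we have
\[
G[p]_t\,\phi(p)\ge U_\phi[p]_t\ \text{ a.e.},\qquad
\int_0^p\phi(v)f'(v)\dd v\le U_\phi[p]\le C|\phi(p)|,
\]
with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
If $(\xi_r)_t>0$, then $p=\xi_r+r\ge N_r(\xi_r)$, and the opposite inequality
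holds if $(\xi_r)_t<0$. Thus $(\xi_r)_t(\phi(p)-\phi(N_r(\xi_r)))\ge0$, which gives
the first claim. For $v$ between $0$ and $\xi_r$ we have
$v\,\phi(N_r(v))\ge0$ and $|N_r(v)|\le(|\xi_r|-r)^+\le|p|$. Since $f'$ and $\psi$
are integrable, the two bounds follow.
\end{proof}

\section{Statement of the problem}\label{sta}

Let $X=W^{1,2}(\Omega)$, $M(p)=\int_0^p\mu$, and $K(\theta)=\int_0^\theta\kappa$.
We look for $(p,u,\theta,\chi)$ satisfying \eqref{e4} a.e.\ in $\Omega_T$ and
\begin{gather}
\io\Big(\big(\rho(G[p]+\dive u)\big)_t\,\phi+\nabla M(p)\cdot\nabla\phi\Big)
 +\ipo\alpha(p-p^*)\phi=0,\label{w1}\\
\io(\BB\ve_t+P[\ve]):\nas w-\io\big(\rho p+\beta(\theta-\theta_c)\big)\dive w=\io g\cdot w,\label{w2}\\
\ddt\io\CV(\theta)\zeta+\io\kappa(\theta)\nabla\theta\cdot\nabla\zeta
 +\ipo\omega(\theta-\theta^*)\zeta=\io\Sigma\,\zeta\label{w3}
\end{gather}
for a.e.\ $t$ and all $\phi\in X$, $w\in W^{1,2}_0(\Omega;\real^3)$,
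$\zeta\in X\cap L^\infty(\Omega)$. In \eqref{w3} it is understood that
$t\mapsto\io\CV(\theta)\zeta$ is absolutely continuous and starts from
$\io\CV(\theta^0)\zeta$.

\begin{hypo}\label{h1}
Hypothesis~\ref{h0} holds. In addition, with positive constants
$\bar\theta$, $\nu$, $f^\flat$, $\mu^\flat$, $\mu^\sharp$, $c^\flat$,
$\kappa^\flat$, $\gamma^\flat$, $\gamma^\sharp$ and exponents $b,k,m\ge0$:
\begin{itemize}
\item[\rm(i)] $\Ae,\Ah,\BB$ are constant symmetric positive definite tensors
acting on $\real^{3\times3}_{\rm sym}$, and $Z\subset\real^{3\times3}_{\rm sym}$
is a closed convex set containing $0$;
\item[\rm(ii)] $g\in W^{1,2}(0,T;L^2(\Omega;\real^3))$;
\item[\rm(iii)] $\alpha,\omega\in L^\infty(\partial\Omega)$ are nonnegative and
have positive integrals;
\item[\rm(iv)] $p^*,\theta^*\in L^\infty(\partial\Omega\times(0,T))$,
$p^*_t,\theta^*_t\in L^2(\partial\Omega\times(0,T))$, and $\theta^*\ge\bar\theta$;
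\item[\rm(v)] $p^0,\theta^0\in X\cap L^\infty(\Omega)$, $\theta^0\ge\bar\theta$,
$u^0\in W^{1,4}_0(\Omega;\real^3)$, and $\chi^0:\Omega\to[0,1]$ is measurable;
\item[\rm(vi)] $f'(v)\ge f^\flat(1+|v|)^{-1-\nu}$, and if $\nu>1$, then also
\[
f'(v)+\int_0^\infty\psi(r,v)\dd r\le f^\sharp(1+|v|)^{-1-\nu};
\]
\item[\rm(vii)] $\mu$ is continuous and $\mu^\flat\le\mu\le\mu^\sharp$;
\item[\rm(viii)] $c_V$ is continuous on $[0,\infty)$ and $c_V(\theta)\ge c^\flat(1+\theta)^b$;
\item[\rm(ix)] $\kappa$ is continuous on $[0,\infty)$ and $\kappa(\theta)\ge\kappa^\flat(1+\theta)^k$;
\item[\rm(x)] $\gamma(\theta,d)$ is continuous on $[0,\infty)\times\real$ and
locally Lipschitz in $d$, with $\gamma\ge\gamma^\flat(1+\theta)^m$ and
$(1+\theta+|d|)\,|\partial_d\gamma|\le\gamma^\sharp\gamma^2$.
\end{itemize}
\end{hypo}

The operator of elastoplasticity is $P[\ve]=\Ah\ve+\sigma^p$, where
\[
\sigma^p\in Z,\qquad(\ve_t-\Ae^{-1}\sigma^p_t):(\sigma^p-z)\ge0\quad\forall z\in Z,
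\]
and $\sigma^p(0)$ is the projection of $\ve(0)$ onto $Z$. Its potential is
$U_P[\ve]=\frac12\Ah\ve:\ve+\frac12\Ae^{-1}\sigma^p:\sigma^p$. We use the following
facts from \cite{kb} and \cite[Section~3]{gk}. The dissipation rate satisfies
\begin{equation}\label{pl1}
0\le\|D_P[\ve]_t\|_*=P[\ve]:\ve_t-U_P[\ve]_t=\sigma^p:(\ve_t-\Ae^{-1}\sigma^p_t),
\qquad|\sigma^p_t|\le C|\ve_t|,
\end{equation}
and two inputs with the same initial value satisfy
\begin{equation}\label{pl2}
|\sigma^p_1-\sigma^p_2|(t)\le C\int_0^t|(\ve_1-\ve_2)_t|\dd\tau .
\end{equation}

We can now state our result.

\begin{theorem}\label{t1}
Let Hypothesis~\ref{h1} hold, and assume one of the following:
\begin{itemize}
\item[\rm(A)] $2b+3k>1$, and $\beta\in\real$ is arbitrary;
\item[\rm(B)] $2b+3k+3m>1$, and $|\beta|\le\beta_0$, where $\beta_0>0$ is a
constant depending on $T$ and on the other data.
\end{itemize}
Then problem \eqref{w1}--\eqref{w3}, \eqref{e4}, \eqref{ini} has a solution such that
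\begin{itemize}
\item $p\in L^\infty(\Omega_T)\cap L^\infty(0,T;X)$, $\nabla p\in L^4(\Omega_T)$,
and $p_t,\Delta M(p)\in L^2(\Omega_T)$;
\item $u_t\in L^\infty(0,T;W^{1,4}_0(\Omega;\real^3))$;
\item $\theta\in L^\infty(0,T;L^q(\Omega))$ for every $q<\infty$, $\inf\theta>0$,
$\theta,K(\theta)\in L^2(0,T;X)$, $\CV(\theta)\in L^\infty(0,T;L^1(\Omega))$, and
$\CV(\theta)_t\in L^2(0,T;X')$;
\item $\chi\in[0,1]$ and $\chi_t\in L^\infty(0,T;L^4(\Omega))$.
\end{itemize}
If $b\ge1/2$, $k>1$, $m\ge1$, and $\nu\le1$, then the upper bound for $\mu$ in
{\rm(vii)} can be omitted.
\end{theorem}

\begin{remark}
We compare the statement with \cite[Theorem~3.3]{gk}.
\begin{itemize}
\item The exponents admitted there all fall under the last sentence of
Theorem~\ref{t1}.
\item Condition (x) holds for every continuous $\gamma(\theta)\ge\gamma^\flat$,
and for $\gamma=1+\theta+d^2$. Only continuity in $d$ is listed among the
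hypotheses of \cite{gk}, but a Lipschitz estimate in $d$ is used in
Subsection~4.4 of that paper.
\item If $\gamma\ge\gamma^\flat(1+\theta+d^2)$, then $\chi_t$ is bounded, by
\eqref{chi}.
\item The spatial regularity of $u_t$ and $M(p)$ is limited by the data. Once
Theorem~\ref{t1} is known, linear elliptic theory and Gr\"onwall's lemma give
$u_t\in L^\infty(0,T;W^{1,q})$ for any finite $q>4$ such that $u^0\in W^{1,q}$ and
$g\in L^\infty(0,T;W^{-1,q})$. Likewise $M(p)\in L^2(0,T;W^{2,2})$ if $\alpha$ is
Lipschitz and $p^*\in L^2(0,T;W^{1/2,2}(\partial\Omega))$.
\end{itemize}
\end{remark}

Throughout, $C$ and $c$ are positive constants depending only on the data and on
exponents fixed in the proof. Further dependence is shown by a subscript. We
write $|v|_q$ and $|v|_{1;q}$ for the norms in $L^q(\Omega)$ and
$W^{1,q}(\Omega)$, and $\|v\|_q$ for the $L^q$-norm in space and time. We use
Korn's inequality, the embedding $X\subset L^6(\Omega)$, and Poincar\'e's
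inequality in two forms: $|v|_{1;2}^2\le C(|\nabla v|_2^2+\ipo\alpha v^2)$, and
$|v|_{1;2}\le C|\nabla v|_2$ if $v$ vanishes on half of $\Omega$. We also need
three classical results.
\begin{itemize}
\item[(E1)] For $1<q\le4$ and $\mathsf F\in L^q$, the problem
$-\dive(\BB\nas v)=\dive\mathsf F+g$ has a unique solution $v\in W^{1,q}_0$, and
$|v|_{1;q}\le C(|\mathsf F|_q+|g|_2)$; see \cite[Chapter~7]{gm}.
\item[(E2)] Let $-\Delta v+v=y$ in $\Omega$ and $\partial_nv=z$ on
$\partial\Omega$. Then $\|v\|_{W^{2,2}}\le C|y|_2$ if $z=0$, and
$|v|_{1;4}\le C\|z\|_{L^\infty(\partial\Omega)}$ if $y=0$. Both follow from the
$W^{2,q}$ theory of \cite[Chapter~2]{gr}, the second by duality and interpolation.
\item[(S)] Let $Y\ge0$ be nonincreasing and
$Y(j')\le\Lambda(j'-j)^{-a}Y(j)^{1+\delta}$ for $l\le j<j'\le2l$, where
$a,\delta>0$. Then $Y(2l)=0$ provided $\Lambda Y(l)^\delta\le c_{a,\delta}\,l^a$;
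see \cite[Lemma~II.B.1]{ks}.
\end{itemize}

\section{Cut-off system}\label{cut}

Put $R_0=2(1+|p^0|_\infty+|\theta^0|_\infty+\|p^*\|_\infty+\|\theta^*\|_\infty)$
and let $R>R_0$. We write $\hat p=Q_R(p)$, $\hth=Q_R(\theta^+)$, and
\begin{gather*}
f_R(p)=f(0)+\int_0^pf'(Q_R(v))\dd v,\qquad G_R[p]=f_R(p)+G_0[p],\\
E_R(\theta)=\int_0^\theta c_V(Q_R(v^+))\dd v,\qquad
K_R(\theta)=\int_0^\theta\kappa(Q_R(v^+))\dd v.
\end{gather*}
The cut-off system consists of \eqref{w2} and \eqref{e4} with $(\hat p,\hth)$ in
place of $(p,\theta)$, of the initial conditions \eqref{ini}, and of
\begin{align}
\io\big(\rho\,G_R[p]_t\,\phi+\nabla M(p)\cdot\nabla\phi\big)+\ipo\alpha(p-p^*)\phi&=\io h\phi,\label{c1}\\
\io\big(E_R(\theta)_t\,\zeta+\nabla K_R(\theta)\cdot\nabla\zeta\big)+\ipo\omega(\theta-\theta^*)\zeta&=\io\Sigma_R\,\zeta\label{c3}
\end{align}
for all $\phi,\zeta\in X$. Here
\[
h=-\rho\dive u_t-\rho_t\,(G[\hat p]+\dive u),
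\]
and $\Sigma_R$ is obtained from $\Sigma$ by replacing $\theta$ with $\hth$ and
$\mu(p)|\nabla p|^2$ with $Q_R(\mu(p)|\nabla p|^2)$. As long as $|p|\le R$,
equation \eqref{c1} coincides with \eqref{w1}.

\begin{propo}\label{p1}
The cut-off system has a solution with
$p,\theta\in W^{1,2}(\Omega_T)\cap L^\infty(0,T;X)$,
$u_t\in L^\infty(0,T;W_0^{1,4})$, and $\chi_t\in L^\infty(0,T;L^4)$. Moreover,
there is $\tau_R>0$ such that $|p(t_0)|_\infty\le R/2$ implies
$|p(t)|_\infty\le R$ for all $t\in[t_0,t_0+\tau_R]\cap[0,T]$.
\end{propo}

The proof occupies the rest of this section.

\subsection{Displacement and phase fraction}

\begin{lemma}\label{lS}
Let $p\in L^\infty(\Omega_T)\cap L^2(\Omega;C[0,T])$ and
$0\le\theta\in L^\infty(0,T;L^4)$ be given. Then \eqref{w2}, \eqref{e4} have a
unique solution with initial values $u^0,\chi^0$ such that
$u_t\in L^\infty(0,T;W^{1,4}_0)$ and $\chi_t\in L^\infty(0,T;L^4)$. It depends
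causally on $(p,\theta)$, and for $1<q\le4$ and a.e.\ $t$ it satisfies
\begin{equation}\label{mec}
|\ve_t(t)|_q+|\ve(t)|_q+|\sigma^p(t)|_q\le C\Big(1+y_q(t)+\int_0^ty_q\dd\tau\Big),
\qquad y_q:=|p|_q+|\beta\theta|_q .
\end{equation}
Suppose that a sequence $(p_n,\theta_n)$ is bounded in
$L^\infty(\Omega_T)\times L^\infty(0,T;L^4)$ and converges in
$L^2(\Omega;C[0,T])\times L^2(\Omega_T)$. Then the corresponding $\ve_t$,
$\chi_t$, $\sigma^p$ converge in $L^2(\Omega_T)$ to those of the limit.
\end{lemma}

\begin{proof}
Write \eqref{e4} as $\chi_t+\partial I_{[0,1]}(\chi)\ni\Phi(x,t,\dive u)$ with
$\Phi=F/\gamma$. By \eqref{UG},
\begin{equation}\label{Fb}
|F|\le C\big(1+\theta+|p|(1+|\dive u|)\big).
\end{equation}
Together with (x), this shows that $\Phi$ is Lipschitz in its last argument, with
constant $C(1+\|p\|_\infty)$. For a given right-hand side in $L^1(0,T)$, the
scalar inclusion has a unique solution, and by \cite[Proposition~II.1.1]{kb}
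\begin{equation}\label{stop}
|\chi_1-\chi_2|(t)\le\int_0^t|(\chi_1-\chi_2)_t|\dd\tau\le2\int_0^t|\Phi_1-\Phi_2|\dd\tau .
\end{equation}
Given $u$ with $u(0)=u^0$, compute $\chi$ and $P[\ve]$, and then solve \eqref{w2}
for a new $u_t$ by (E1). By \eqref{pl2} and \eqref{stop}, the difference of two
images at time $t$ is bounded in $W^{1,4}_0$ by a constant times
$\int_0^t|(u_1-u_2)_t|_{1;4}\dd\tau$. Hence some iterate of this map is a
contraction in $L^\infty(0,T;W^{1,4}_0)$. Estimate \eqref{mec} follows from (E1),
\eqref{pl1}, and Gr\"onwall's lemma. The bound for $\chi_t$ follows from
\eqref{chi} and \eqref{Fb}.

For the last claim let $u$ correspond to the limit $(p,\theta)$, and put
$e_n=|\Phi_n(\cdot,\dive u)-\Phi(\cdot,\dive u)|$. Then $e_n\to0$ in measure and
$e_n$ is bounded in $L^4(\Omega_T)$, so $\|e_n\|_2\to0$. By (E1), \eqref{pl2}, and
\eqref{stop}, with a constant independent of $n$,
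\[
|(\ve_n-\ve)_t|_2\le C\Big(|p_n-p|_2+|\theta_n-\theta|_2
 +\int_0^t\big(|e_n|_2+|(\ve_n-\ve)_t|_2\big)\dd\tau\Big).
\]
Gr\"onwall's lemma gives the convergence of $\ve_t$, and \eqref{pl2} that of
$\sigma^p$. By \eqref{stop}, $\chi_t$ converges in $L^1(\Omega_T)$, and hence in
$L^2(\Omega_T)$ because it is bounded in $L^4(\Omega_T)$.
\end{proof}

\subsection{Time discretization}\label{dis}

Let $\tau=T/n$ and $t_i=i\tau$, and let $\langle\cdot\rangle_i$ denote the mean
over $(t_{i-1},t_i)$. We look for functions $p^n,\theta^n$ that equal
$p^0,\theta^0$ for $t\le0$, are continuous in $t$, and are affine on each
$[t_{i-1},t_i]$, with nodal values $p_i,\theta_i$. Let $(u^n,\chi^n)$ be given by
Lemma~\ref{lS} for the delayed inputs $\hat p^n(t-\tau)$, $\hth^n(t-\tau)$. We form
$h^n$ and $\Sigma^n$ from $u^n$, $\chi^n$ and these delayed inputs. The only
exceptions are the two terms of $\Sigma_R$ containing derivatives of $p$, which
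on $(t_{i-1},t_i)$ we take to be $\rho^n|D_0[p^n]_t|$ and
$Q_R(\mu(p_i)|\nabla p_i|^2)$. The scheme is
\begin{align}
\io\big(\langle\rho^n\rangle_i\langle G_R[p^n]_t\rangle_i\,\phi+\nabla M(p_i)\cdot\nabla\phi\big)
 +\ipo\alpha(p_i-p^*(t_i))\phi&=\io\langle h^n\rangle_i\,\phi,\label{d1}\\
\io\big(\langle E_R(\theta^n)_t\rangle_i\,\zeta+\nabla K_R(\theta_i)\cdot\nabla\zeta\big)
 +\ipo\omega(\theta_i-\theta^*(t_i))\zeta&=\io\langle\Sigma^n\rangle_i\,\zeta.\label{d3}
\end{align}
At step $i$, the functions $u^n,\chi^n,h^n$ are already known on $[0,t_i]$. Since
$p^n(x,\cdot)$ is monotone on $[t_{i-1},t_i]$, the value $G_R[p^n](x,t_i)$ is a
function of $p_i(x)$ with slope between $c_R$ and $C$. So \eqref{d1} is the Euler
equation of a coercive convex functional of $M(p_i)$, and it determines $p_i$.
Then \eqref{d3} determines $\theta_i$ in the same way.

By Lemma~\ref{lS}, $\ve^n_t$ and $\chi^n_t$ are bounded in $L^\infty(0,T;L^4)$, so
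$h^n$ is bounded in $L^\infty(0,T;L^2)$. Test \eqref{d1} by $M(p_i)-M(p_{i-1})$ and
sum over $i$. In the boundary term use
$p_i(M(p_i)-M(p_{i-1}))\ge\int_{p_{i-1}}^{p_i}v\mu(v)\dd v$ and summation by parts.
This gives
\[
\|p^n_t\|_2+\max_i|p_i|_{1;2}\le C_R .
\]
By \eqref{chi}, \eqref{pre}, and \eqref{pl1}, we now have
$\|\Sigma^n\|_2\le C_R$. Testing \eqref{d3} by $K_R(\theta_i)-K_R(\theta_{i-1})$
then gives the same bound for $\theta^n$.

The space $W^{1,2}(\Omega_T)$ is compactly embedded in $L^2(\Omega;C[0,T])$,
because $\max_tz^2\le C\int_0^T(z^2+|zz_t|)\dd t$. Hence, along a subsequence,
$p^n$, $\theta^n$ and their delayed versions converge in this space to limits
$p,\theta$, and Lemma~\ref{lS} applies. The piecewise constant interpolants
$\bar p^n$ converge to $p$ in $L^2(\Omega_T)$ and in
$L^2(\partial\Omega\times(0,T))$. Testing \eqref{d1} by $M(\bar p^n)-M(p)$ therefore
shows that $\nabla M(\bar p^n)\to\nabla M(p)$ strongly in $L^2(\Omega_T)$.

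Consequently $h^n$ and all terms of $\Sigma^n$ converge in measure, except for the
two hysteresis dissipation rates. These converge in the sense of distributions,
by the identities in \eqref{pre} and \eqref{pl1}. All the terms are bounded in
$L^2(\Omega_T)$, so they converge weakly there. The factors $\rho^n$ are bounded
and converge in measure. We can thus pass to the limit in
\eqref{d1}--\eqref{d3}, and obtain a solution of the cut-off system.

\subsection{A criterion for boundedness of the pressure}

Write $U_j=U_{N_j}[p]$, with $f_R$ in place of $f$. Lemma~\ref{lU} remains valid
for $f_R$ if its upper bound is replaced by $C(1+|p|)|\phi(p)|$.

\begin{lemma}\label{lG}
For every $s>4$ there are $c_s,A_s>0$, independent of $R$, with the following
property. Let $l\ge1$, $|p(t_0)|_\infty\le l$, $H_0\ge1$, and
$\|H\|_{L^s(t_0,t_1;L^2)}\le H_0$. Assume that for every $j\in[l,2l]$
\begin{equation}\label{dg}
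\ddt\io\rho U_j+\mu^\flat|\nabla N_j(p)|_2^2+\ipo\alpha N_j(p)^2\le\io H|N_j(p)|
\quad\text{a.e.\ in }(t_0,t_1).
\end{equation}
If the set $\{|p|>l\}\subset\Omega\times(t_0,t_1)$ has measure at most
$c_s(lH_0)^{-A_s}$, then $|p|\le2l$ in $\Omega\times(t_0,t_1)$.
\end{lemma}

\begin{proof}
Let $a_j(t)=|\{|p(t)|>j\}|$, $e=\frac{2s}{3(s-2)}$, and
$Y(j)=\int_{t_0}^{t_1}a_j^e\dd t$. The right-hand side of \eqref{dg} is at most
$|H|_2|N_j(p)|_6\,a_j^{1/3}$, and $U_j(t_0)=0$. Hence
\[
\sup_t\io U_j+\int_{t_0}^{t_1}|N_j(p)|_6^2\dd t\le CH_0^2\,Y(j)^{1-2/s}.
\]
Let $j<j'\le2l$. By (vi), $U_j\ge c\,l^{-1-\nu}(j'-j)^2$ where $|p|>j'$. Also
$|N_j(p)|_6^2\ge(j'-j)^2a_{j'}^{1/3}$. Therefore
\[
Y(j')\le\sup_ta_{j'}^{e-1/3}\int_{t_0}^{t_1}a_{j'}^{1/3}\dd t
\le C\Big(\frac{l^{1+\nu}H_0^2}{(j'-j)^2}\Big)^{e+2/3}Y(j)^{\frac43(1-\frac1s)} .
\]
The last exponent exceeds $1$, and $Y(l)\le C(\int a_l\dd t)^{2/3}$. The claim
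follows from (S).
\end{proof}

To finish the proof of Proposition~\ref{p1}, test \eqref{c1} by $N_j(p)$ with
$j\ge l:=R/2$. This gives \eqref{dg} with $H=|h|+C|\chi_t|(1+|p|)$, which belongs
to $L^\infty(0,T;L^2)$. Lemma~\ref{lG} then applies on every sufficiently short
time interval. \qed

\section{Estimates independent of $R$}\label{est}

Replacing an exponent larger than $1$ by $1$ preserves (A) and (B). So we may
assume that $b,k,m\in[0,1]$, that $m=0$ in case (A), and that $|\beta|\le1$ in
case (B). In both cases $1-\frac m2-\frac{1+b}3<\frac{1+k}2$. We can therefore fix
positive numbers $\vt_0,\vt_1,\vt_2$ with
\begin{equation}\label{exp}
1-\frac m2-\frac{1+b}3<\vt_0<\vt_1<\frac{1+k}2\,\vt_2,\qquad\vt_2<1 .
\end{equation}
Let $(p,u,\theta,\chi)$ be as in Proposition~\ref{p1}, and let $T'\in(0,T]$. For an
exponent $q\ge4$ to be fixed in Subsection~\ref{ene}, put
\[
\Theta=2+\sup_{t\le T'}|\hth(t)|_q .
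\]
Until Subsection~\ref{con} we work on $(0,T')$ and assume that
\begin{equation}\label{boot}
|p|\le R\ \text{ in }\Omega\times(0,T'),\qquad\text{and in case (B) also }\ |\beta|\Theta\le1 .
\end{equation}
All norms and integrals in time refer to $(0,T')$, and $\gamma$ stands for
$\gamma(\hth,\dive u)$. The constants do not depend on $R$ or $T'$, and in case
(B) they do not depend on $\beta$.

\subsection{Positivity of the temperature}

We argue as in \cite[Subsection~5.1]{gk}. Young's inequality gives
\begin{equation}\label{low}
\Sigma_R\ge-C_0\hth^2 .
\end{equation}
Let $\varphi$ solve $\CV(\varphi)_t=-C_0\varphi^2$, $\varphi(0)=\bar\theta$. By
(viii), $\varphi$ is bounded below on $[0,T]$ by a constant $\theta_T>0$. Test
\eqref{c3} by $\min\{1,(\varphi-\theta)^+/\delta\}$ and let $\delta\to0$. We obtain
$\ddt\io(E_R(\varphi)-E_R(\theta))^+\le0$, and so $\theta\ge\theta_T$.

\subsection{Energy estimate}\label{ene}

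Identity \eqref{chi} can be written as
\begin{equation}\label{ph}
\rho_t\,p\,(G[p]+\dive u)=\gamma\chi_t^2+\rho_tU_G[p]-L\chi_t\Big(\frac{\hth}{\theta_c}-1\Big).
\end{equation}
Put $W=\rho U_G[p]+L\chi\ge0$, and let $z\in L^2(0,T';X)$ be bounded. Testing
\eqref{w1} by $pz^2$ and using \eqref{pre} and \eqref{ph}, we obtain the local
energy balance of the fluid,
\begin{multline}\label{loc}
\io\big(W_t+\mu|\nabla p|^2+\rho|D_0[p]_t|+\gamma\chi_t^2\big)z^2+\ipo\alpha(p-p^*)pz^2\\
=\io\Big(\frac L{\theta_c}\hth\chi_t-\rho p\dive u_t\Big)z^2-2\io\mu\,pz\,\nabla p\cdot\nabla z .
\end{multline}
Add \eqref{loc} with $z=1$, \eqref{w2} with $w=u_t$, and \eqref{c3} with $\zeta=1$.
Since $\io\dive u_t=0$, the result is
\[
\ddt\io\big(E_R(\theta)+W+U_P[\ve]\big)+\ipo\big(\alpha(p-p^*)p+\omega(\theta-\theta^*)\big)\le\io g\cdot u_t .
\]
Integrating the last term by parts in time and using Gr\"onwall's lemma, we get
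\begin{equation}\label{en}
\sup_t\io\big(E_R(\theta)+\theta+\hth^{1+b}+U_G[p]+|P[\ve]|^2\big)+\int_0^{T'}\!\!\ipo\omega\theta\le C .
\end{equation}

The influence of the temperature on the other equations will be measured by
\[
S=\Big(4+\sup_t\big(|\beta\hth|_3^2+|\hth^{2-m}|_{3/2}\big)\Big)^{1/2}.
\]
Interpolation between $L^{1+b}$ and $L^q$ bounds $|\hth^{2-m}|_{3/2}$ by a power of
$\Theta$ whose exponent tends to $(2-m-\frac23(1+b))^+$ as $q\to\infty$. In case
(A) we have $|\beta\hth|_3^2=\beta^2|\hth^{2-m}|_{3/2}$, and in case (B) this term
is bounded by \eqref{boot}. By \eqref{exp} we can thus fix $q$ so that
\begin{equation}\label{S}
S\le C\Theta^{\vt_0}.
\end{equation}
We collect the lower order terms in
\[
\HH=1+p^2+\hth^2/\gamma+\beta^2\hth^2+|\ve_t|^2+|\sigma^p|^2 .
\]
By \eqref{mec} and (x),
\begin{equation}\label{H}
|\HH(t)|_{3/2}\le C\Big(S+|p(t)|_3+\int_0^t|p|_3\dd\tau\Big)^2,\qquad
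|\HH(t)|_2\le C\big(\Theta+\sup_\tau|p(\tau)|_4\big)^2 .
\end{equation}

\subsection{Level sets of the capillary pressure}

Let $\phi$ be as in Lemma~\ref{lU}, and put $\tilde\phi=\phi(p)/p\ge0$. We test
\eqref{w1} by $\phi(p)$ and use Lemma~\ref{lU} together with \eqref{ph} multiplied
by $\tilde\phi$. This gives
\begin{multline}\label{b1}
\ddt\io\rho U_\phi[p]+\mu^\flat\io\phi'(p)|\nabla p|^2+\ipo\alpha(p-p^*)\phi(p)\\
\le-\io\rho\,\phi(p)\dive u_t
+\io\Big(C|\chi_t|\big(U_\phi[p]+\tilde\phi\,(1+\hth+U_G[p])\big)-\tilde\phi\,\gamma\chi_t^2\Big).
\end{multline}
By Lemma~\ref{lU}, \eqref{UG}, and Young's inequality, the right-hand side is at most
\begin{equation}\label{b2}
C\io\tilde\phi\,\big(1+p^2+\hth^2/\gamma+|p||\ve_t|\big)\le C\io\tilde\phi\,\HH .
\end{equation}
The term $|p||\ve_t|$ is quadratic in $p$ and has no small coefficient. The next
lemma will allow us to absorb it.

\begin{lemma}\label{lV}
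For every $\delta>0$ there is $C_\delta$ such that
$|\{|p(t)|>C_\delta S\}|\le\delta$ for all $t\le T'$.
\end{lemma}

\begin{proof}
If $\nu\le1$, then $U_G[p]\ge c\log(1+|p|)-C$ by \eqref{UG} and (vi), and the claim
follows from \eqref{en}. From now on let $\nu>1$ and $l\ge R_0S$. Put
$U_l=U_{N_l}[p]$ and $y_l(t)=\io\rho U_l$, so that $y_l(0)=0$.

\emph{Step 1: $y_l$ can grow only when $p$ is of size $l$.} By (vi), $U_G[p]$ and
$U_l$ are bounded. Take $\phi=N_l$ in \eqref{b1}. Then $\tilde\phi\le1$. Moreover
$U_l\le Cl\tilde\phi$: for $|p|\le2l$ this follows from Lemma~\ref{lU}, and for
$|p|>2l$ we have $\tilde\phi\ge1/2$. So the last integral in \eqref{b1} is at most
$Cl^2$. Next, $|p-N_l(p)|\le l$. Hence \eqref{w2} with $w=u_t$ and \eqref{en} give
\[
\io\rho N_l(p)\dive u_t\ge\io\rho p\dive u_t-Cl|\ve_t|_2\ge c|\ve_t|_2^2-Cl|\ve_t|_2\ge-Cl^2 .
\]
Therefore $\dot y_l+c|N_l(p)|_{1;2}^2\le Cl^2$. For a suitable constant $C_1$ we
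thus have $\dot y_l\le0$ a.e.\ outside the set
$\mathcal T_l=\{t:|N_l(p(t))|_{1;2}\le C_1l\}$. It follows that
\begin{equation}\label{tch}
\max_ty_l(t)\le\sup_{t\in\mathcal T_l}y_l(t),
\end{equation}
where the supremum over the empty set is $0$.

\emph{Step 2: two bounds for $y_l$.} The limits of $U_l$ as $p\to\pm\infty$ are
\[
Y_l^\pm=\int_0^\infty\Big(N_l(v)f'(\pm v)+\int_0^\infty N_{l+r}(v)\psi(r,\pm v)\dd r\Big)\dd v .
\]
By (vi), the vector $w_l=l^{\nu-1}(Y_l^+,Y_l^-)$ lies in a fixed square
$\mathcal W=[c,C]^2$. For $w\in\mathcal W$ define
\[
v_l(t)=\Big(\int_{\{p(t)>l\}}\rho\,,\ \int_{\{p(t)<-l\}}\rho\Big),\qquad
\Psi_l(w)=\sup_t\,w\cdot v_l(t).
\]
The functions $\Psi_l$ are uniformly bounded, uniformly Lipschitz in $w$, and
nonincreasing in $l$.

Let $\Lambda\ge2$. At a point where $p>\Lambda l$ we have $\xi_r\ge p-r$. So the
difference $Y_l^+-U_l$ only involves values $v\ge p$ in the first integral and
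$v\ge\max\{p-r,r\}\ge p/2$ in the second. By (vi) it is at most
$C(\Lambda l)^{1-\nu}$. The same holds for $p<-\Lambda l$, and therefore
\begin{equation}\label{ylow}
l^{\nu-1}\max_ty_l(t)\ge\Psi_{\Lambda l}(w_l)-C\Lambda^{1-\nu}.
\end{equation}

For the upper bound, fix $\Lambda_0\ge2$ with
$C_1^2(\Lambda_0-1)^{-2}\le|\Omega|/2$. Let $t\in\mathcal T_l$, and put
\[
E=\{l<|p(t)|<\Lambda_0l\},\qquad z=\min\Big\{1,\frac{|N_l(p(t))|}{(\Lambda_0-1)l}\Big\}.
\]
Then $|\{z=1\}|\le|\Omega|/2$ and $|\nabla z|_1\le C_1|E|^{1/2}$. Poincar\'e's
inequality in $L^1$ gives $|\{z=0\}|\,|\{z=1\}|\le C|\nabla z|_1$. Since
$|\{z=0\}|\ge|\Omega|/2-|E|$, we conclude that
\[
|\{|p(t)|>l\}|\le C|E|^{1/2}.
\]
Now $U_l=0$ where $|p|\le l$, and $U_l\le Y_l^\pm$ where $\pm p>l$. On $E$ the lower
bound for $f'$ improves this to $U_l\le Y_l^\pm-c\,l^{1-\nu}$. With
$x=w_l\cdot v_l(t)$ we thus get
\[
l^{\nu-1}y_l(t)\le x-c|E|\le x-c_0x^2 .
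\]
We take $c_0$ so small that $x-c_0x^2$ is increasing in the bounded range of $x$.
Combining this with \eqref{tch} and \eqref{ylow}, we obtain
\begin{equation}\label{loss}
\Psi_{\Lambda l}(w_l)\le\Psi_l(w_l)-c_0\Psi_l(w_l)^2+C\Lambda^{1-\nu}.
\end{equation}

\emph{Step 3: iteration.} Suppose that $|\{|p(t)|>l\}|>\delta$ for some $t$. Then
$\Psi_l\ge c\delta$ on $\mathcal W$. For a large $\Lambda$ depending only on
$\delta$ and the data, \eqref{loss} gives
$\Psi_{\Lambda l}(w_l)\le\Psi_l(w_l)-c\delta^2$. By the Lipschitz continuity and
monotonicity of $\Psi_l$,
\[
\int_{\mathcal W}\Psi_{\Lambda l}\dd w\le\int_{\mathcal W}\Psi_l\dd w-c_\delta
\]
with $c_\delta>0$. These integrals lie in $[0,C]$. Hence this can happen for at
most $C/c_\delta$ of the levels $l=\Lambda^iR_0S$, $i=0,1,\dots$, and the lemma
follows.
\end{proof}

\subsection{Estimate for the capillary pressure}\label{sp}

Take $\phi(p)=p|p|^{s-2}$ in \eqref{b1}--\eqref{b2}, with $s\ge5+\nu$. The gradient
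and boundary terms together dominate $c_s|p|_{3s}^s-C_s$, and
$\io|p|^{s-2}\HH\le C|p|_{3s}^{s-2}|\HH|_{3/2}$. By Young's inequality and
\eqref{H},
\[
\sup_t\io U_\phi[p]+\int_0^{T'}|p|_{3s}^s\dd t\le C_sS^s+C_s\int_0^{T'}|p|_3^s\dd t .
\]
Lemma~\ref{lV} and H\"older's inequality give
$|p|_3\le C_\delta S+\delta^{1/6}|p|_{3s}$ for $\delta\le1$, so the last term can
be absorbed. Since $U_\phi[p]\ge c_s|p|^{s-1-\nu}-C_s$, we obtain
\begin{equation}\label{Ls}
\sup_t\io|p|^{s-1-\nu}\le C_sS^s .
\end{equation}
Put $\vt'=(\vt_0+\vt_1)/2$. By \eqref{S} and \eqref{Ls},
$\sup_t|p|_s\le C_s\Theta^{\vt'}$ for every $s<\infty$. In particular, \eqref{H}
gives $\sup_t|\HH|_2\le C\Theta^2$.

Now take $\phi=N_j$ with $j\ge R_0$ in \eqref{b1}--\eqref{b2}. Since
$\tilde\phi\le|N_j(p)|$, we get \eqref{dg} with $H=C\HH$. We apply Lemma~\ref{lG}
with time exponent $6$, $H_0=C\Theta^2$, and $l=C_2\Theta^{\vt_1}$. By
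Chebyshev's inequality, the set $\{|p|>l\}$ has measure at most
$T(C_s/C_2)^s\,\Theta^{-(\vt_1-\vt')s}$. Choose first $s>A_6$ with
$(\vt_1-\vt')s\ge3A_6$, and then $C_2\ge R_0$ large. The smallness condition of
Lemma~\ref{lG} is then satisfied, and
\begin{equation}\label{Pi}
\Pi:=1+\|p\|_\infty\le C\Theta^{\vt_1}.
\end{equation}

\subsection{Higher order estimates for the capillary pressure}

We introduce the majorant of the heat source
\[
\Gamma=\mu(p)|\nabla p|^2+\rho|D_0[p]_t|+\gamma\chi_t^2+\HH,\qquad|\Sigma_R|\le C\Gamma,
\]
and prove two estimates for it. The first is crude, and any fixed power of
$\Theta$ in it would be sufficient. The second does not involve the degeneracy of
$f'$.

By \eqref{mec}, \eqref{chi}, \eqref{Fb}, and \eqref{Pi}, we have
$|\ve_t|_4+|\ve|_4\le C\Theta$ and $|F|_4+|\chi_t|_4\le C\Theta^2$. Hence
$|h|_2\le C\Theta^3$. Test \eqref{c1} by $(M(p(t))-M(p(t-\tau)))/\tau$, where
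$p(t)=p^0$ for $t<0$, integrate in time, and let $\tau\to0$. Treating the gradient
and boundary terms by convexity, as in Subsection~\ref{dis}, we find
\[
\Pi^{-1-\nu}\|p_t\|_2^2+\sup_t|\nabla p|_2^2\le C\big(\Pi+\|h\|_2\|p_t\|_2\big).
\]
Since $\Delta M(p)=\rho G[p]_t-h$, it follows that
\begin{equation}\label{pt}
\|p_t\|_2+\|\Delta M(p)\|_2+\sup_t|\nabla p|_2\le C\Theta^{4+\nu}.
\end{equation}
Split $M(p)=M_1+M_2$, where $-\Delta M_2+M_2=0$ and
$\partial_nM_2=\alpha(p^*-p)$. By (E2), $|M_2|_{1;4}\le C\Pi$. Hence
$|M_1|_\infty\le C\Pi$ and $\|M_1\|_{W^{2,2}}\le C(|\Delta M(p)|_2+\Pi)$. The
Gagliardo--Nirenberg inequality
$|\nabla M_1|_4^2\le C|M_1|_\infty\|M_1\|_{W^{2,2}}$ now gives
$\|\nabla p\|_4^2\le C\Theta^{5+\nu}$. Altogether,
\begin{equation}\label{G2}
\|\Gamma\|_2\le C\Theta^{5+\nu}.
\end{equation}

For the second estimate, let $z\in W^{1,2}(\Omega\times(0,T'))$ be bounded with
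$z(0)=0$, and integrate \eqref{loc} in time. Since $0\le W\le C\Pi$, integration by
parts gives $\iint W_tz^2\ge-C\Pi\iint|zz_t|$. The boundary term is at least
$-C|z|_{1;2}^2$. By Young's inequality, the right-hand side of \eqref{loc} is at
most
\[
\frac12\io\big(\mu|\nabla p|^2+\gamma\chi_t^2\big)z^2+C\io\HH z^2+C\Pi^2|\nabla z|_2^2 .
\]
Finally, $\io\HH z^2\le|\HH|_{3/2}|z|_6^2\le C\Theta^{2\vt_1}|z|_{1;2}^2$ by
\eqref{H}, \eqref{S}, and \eqref{Pi}. We conclude that
\begin{equation}\label{tr}
\iint\Gamma z^2\le C\Theta^{\vt_1}\|z\|_2\|z_t\|_2+C\Theta^{2\vt_1}\int_0^{T'}|z|_{1;2}^2\dd t .
\end{equation}

\subsection{Higher order estimates for the temperature}

\begin{propo}\label{pT}
For every $s<\infty$ we have $\sup_t|\hth(t)|_s\le C_s\Theta^{\vt_2}$.
\end{propo}

\begin{proof}
We estimate the heat produced above a given level,
\[
\FF(l)=\iint_{\{\theta>l\}}\Gamma\dd x\dd t .
\]
By \eqref{en} there is a constant $\lambda_0\ge R_0$ such that
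$|\{\theta(t)>\lambda_0\}|\le|\Omega|/2$ for all $t$. Let $\lambda\in[\lambda_0,R]$
and $l\ge\lambda$. We set $\theta(t)=\theta^0$ for $t<0$ and write
$\delta_\tau y(t)=y(t)-y(t-\tau)$.

\emph{Step 1: truncations.} Let $\eta:\real\to[0,1]$ be Lipschitz and
nondecreasing, with $\eta=0$ on $(-\infty,l]$. Testing \eqref{c3} by $\eta(\theta)$
gives
\begin{equation}\label{tk}
\sup_t\io\int_0^\theta E_R'\,\eta\dd v+\iint\eta'(\theta)\kappa(\hth)|\nabla\theta|^2
+\int_0^{T'}\!\!\ipo\omega(\theta-\theta^*)\eta(\theta)\le C\FF(l),
\end{equation}
and all three terms are nonnegative. Put
$\zeta=\min\{1,(\theta-l-\lambda)^+/\lambda\}$. We have
$\kappa(\hth)\ge\kappa^\flat\lambda^k$ where $\theta\ge\lambda$, and $\zeta(t)$
vanishes on half of $\Omega$. Piecewise linear choices of $\eta$ therefore give
\begin{equation}\label{ze}
\sup_t|\{\theta(t)\ge l+\lambda\}|\le\frac{C\FF(l)}{\lambda},\qquad
\int_0^{T'}|\zeta|_{1;2}^2\dd t\le\frac{C\FF(l)}{\lambda^{1+k}} .
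\end{equation}

\emph{Step 2: time regularity.} We claim that
\begin{equation}\label{nik}
\|\delta_\tau\zeta\|_2^2\le C\,\tau\Big(1+\log\frac1\tau\Big)\frac{\FF(l)}{\lambda}\qquad\text{for }0<\tau\le1 .
\end{equation}
Let $l+\lambda\le a<a'\le l+2\lambda$. Let $\mathcal X(a,a')$ be the set of points
$(x,t)$ at which one of the values $\theta(x,t)$, $\theta(x,t-\tau)$ is at most $a$
and the other is at least $a'$. Let $\eta$ be the tent function of height $1$ on
$[a,a']$, and put
\[
\mathcal E(\theta)=\int_0^\theta E_R'\,\eta\dd v,\qquad
\bar K=\int_a^{a'}K_R'\,\eta\dd v,\qquad
\mathcal K(\theta)=\frac1{\bar K}\int_0^\theta K_R'\,\eta\dd v .
\]
The function $\mathcal K$ is admissible in \eqref{tk}. Since $\eta\le1$, this gives
\[
\bar K\,\|\nabla\mathcal K(\theta)\|_2^2\le C\FF(l).
\]
Test \eqref{c3} by $\eta(\theta)\varphi$, where $\varphi\in L^2(0,T';X)$ and
$|\varphi|\le1$. The tent $\eta$ is the difference of two functions admissible in
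\eqref{tk}. Hence the term containing $\eta'$, the boundary term, and the source
term are all bounded by $C\FF(l)$, and
\[
\iint\mathcal E(\theta)_t\,\varphi\le\bar K\,\|\nabla\mathcal K(\theta)\|_2\|\nabla\varphi\|_2+C\FF(l).
\]
We choose
$\varphi(t)=\frac1\tau\int_t^{\min\{t+\tau,T'\}}\delta_\tau\mathcal K(\theta)\dd t'$,
for which $|\varphi|\le1$ and
$\|\nabla\varphi\|_2\le2\|\nabla\mathcal K(\theta)\|_2$. By Fubini's theorem,
\begin{equation}\label{fub}
\iint\delta_\tau\mathcal E(\theta)\,\delta_\tau\mathcal K(\theta)=\tau\iint\mathcal E(\theta)_t\,\varphi\le C\tau\FF(l).
\end{equation}
The integrand on the left is nonnegative, and it is at least $c^\flat(a'-a)/2$ on
$\mathcal X(a,a')$. Together with \eqref{ze}, this yields
\[
|\mathcal X(a,a')|\le C\FF(l)\min\Big\{\frac{\tau}{a'-a},\frac1\lambda\Big\}.
\]
On the other hand,
\[
\lambda^2\|\delta_\tau\zeta\|_2^2=2\int_{l+\lambda}^{l+2\lambda}\!\!\int_a^{l+2\lambda}|\mathcal X(a,a')|\dd a'\dd a ,
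\]
and \eqref{nik} follows by integration.

\emph{Step 3: dyadic time scales.} For $j\ge0$ let $\zeta_j(t)$ be the mean of
$\zeta$ over $(t-2^{-j},t)$. Put $z_0=\zeta_0$ and $z_j=\zeta_j-\zeta_{j-1}$ for
$j\ge1$. These functions vanish at $t=0$, and
$(\zeta_j)_t=2^j\delta_{2^{-j}}\zeta$. By \eqref{nik},
\[
\|\zeta-\zeta_j\|_2^2\le C(1+j)2^{-j}\frac{\FF(l)}\lambda,\qquad
\|(\zeta_j)_t\|_2^2\le C(1+j)2^{j}\frac{\FF(l)}\lambda .
\]
Using also \eqref{ze}, we obtain for all $j\ge0$
\[
\|z_j\|_2\|(z_j)_t\|_2\le C(1+j)\frac{\FF(l)}\lambda,\qquad
\int_0^{T'}|z_j|_{1;2}^2\dd t\le\frac{C\FF(l)}{\lambda^{1+k}} .
\]
Assume now that $\lambda\ge\Theta^{\vt_2}$, and put
$4\sigma=1+k-2\vt_1/\vt_2$, which is positive by \eqref{exp}. Then
$\Theta^{2\vt_1}\lambda^{-1-k}\le\lambda^{-4\sigma}$. Since $k\le1$, also
$\Theta^{\vt_1}\lambda^{-1}\le\lambda^{-2\sigma}$. So \eqref{tr} gives
\[
\iint\Gamma z_j^2\le C(1+j)\lambda^{-2\sigma}\FF(l).
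\]
For the remainder we use \eqref{G2}, that is, $\|\Gamma\|_2\le C\lambda^A$ with
$A=(5+\nu)/\vt_2$. In particular $\FF(l)\le C\lambda^A$. Since
$|\zeta-\zeta_J|\le1$, we have for every integer $J\ge0$
\[
\iint\Gamma(\zeta-\zeta_J)^2\le\|\Gamma\|_2\|\zeta-\zeta_J\|_2\le C2^{-J/3}\lambda^{3A/2}.
\]
Now $\zeta=z_0+\dots+z_J+(\zeta-\zeta_J)$, and $\zeta=1$ where
$\theta>l+2\lambda$. The triangle inequality in $L^2(\Gamma\dd x\dd t)$ therefore
gives
\begin{equation}\label{rec}
\FF(l+2\lambda)\le C(1+J)^3\lambda^{-2\sigma}\FF(l)+C2^{-J/3}\lambda^{3A/2}.
\end{equation}

\emph{Step 4: iteration.} Fix $s$, and let $J$ be the smallest integer with
$2^{-J/3}\lambda^{3A/2}\le\lambda^{-s-1}$. Then $1+J\le C_s\log\lambda$. For
$C_s\Theta^{\vt_2}\le\lambda\le R$ with a large $C_s$, inequality \eqref{rec}
becomes
\[
\FF(l+2\lambda)\le\lambda^{-\sigma}\FF(l)+C\lambda^{-s-1}.
\]
We apply it $i$ times starting from $l=\lambda$, where $i$ is a fixed integer with
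$i\sigma\ge A+s+1$. This gives $\FF((2i+1)\lambda)\le C_s\lambda^{-s-1}$, and by
\eqref{ze}
\[
\sup_t|\{\hth(t)>(2i+2)\lambda\}|\le C_s\lambda^{-s-1}.
\]
For $\lambda>R$ the set on the left is empty, so this bound holds for all
$\lambda\ge C_s\Theta^{\vt_2}$. Integrating it against $\lambda^{s-1}\dd\lambda$
proves the proposition.
\end{proof}

\subsection{Removal of the pressure cut-off}\label{con}

Proposition~\ref{pT} with $s=q$ gives $\Theta\le C\Theta^{\vt_2}$. Since $\vt_2<1$,
and by \eqref{Pi}, there is a constant $C_*\ge R_0+2+|\theta^0|_q$ such that
\eqref{boot} implies $\Theta+\Pi\le C_*$. Let $R>2C_*$, and in case (B) put
$\beta_0=1/(2C_*)$.

The function $t\mapsto|\hth(t)|_q$ is continuous. Hence, by Proposition~\ref{p1},
condition \eqref{boot} holds for small $T'$. Let $T'$ be the largest time for
which it holds. Then $|p(T')|_\infty\le R/2$, and in case (B) also
$|\beta|\Theta\le1/2$. If $T'<T$, Proposition~\ref{p1} and continuity would extend
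\eqref{boot} beyond $T'$. So $T'=T$, and we have proved that
\begin{multline}\label{all}
\|p\|_\infty+\|p_t\|_2+\|\Delta M(p)\|_2+\|\nabla p\|_4+\|\Sigma_R\|_2\\
+\sup_t\big(|p|_{1;2}+|\ve_t|_4+|\chi_t|_4+|\hth|_s\big)\le C_s
\end{multline}
on $(0,T)$, for every $s<\infty$ and independently of $R$.

\subsection{Unbounded permeability}

Here we return to the original exponents and assume that $b\ge1/2$, $k>1$,
$m\ge1$, $\nu\le1$. We show that $\|p\|_\infty\le C_{**}$ with a constant that
does not depend on $\mu^\sharp$ or $R$. The last sentence of Theorem~\ref{t1} then
follows by applying its first part to the permeability $\mu(Q_{C_{**}}(p))$. The
argument is close to that of \cite[Subsections~5.3--5.6]{gk}.

Estimates \eqref{mec}, \eqref{en}, \eqref{b2}, and Lemma~\ref{lG} do not involve
$\mu^\sharp$. By \eqref{en}, $|\hth|_{3/2}\le C$, and the measure of $\{|p(t)|>l\}$
tends to $0$ as $l\to\infty$, uniformly in $t$. In the first expression in
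\eqref{b2} we now have $\hth^2/\gamma\le C\hth$. We repeat the derivation of
\eqref{Ls} with that expression, using
\[
\io|p|^{s-1}|\ve_t|\le C|p|_{3s}^{s-1}|\ve_t|_{3/2}
\]
and \eqref{mec} with exponent $3/2$. This gives $\sup_t|p|_s\le C_s$ for every
$s<\infty$.

Next, test \eqref{c3} by $-\hth^{-1/2}$. By \eqref{low}, \eqref{en}, and
$\theta\ge\theta_T$, we obtain $\iint\hth^{k-3/2}|\nabla\hth|^2\le C$. So $\hth$ is
bounded in $L^{k+1/2}(0,T;L^{3k+3/2})$. Interpolation with
$L^\infty(0,T;L^{3/2})$ bounds it in $L^{4k}(0,T;L^2)$, and by \eqref{mec} the same
holds for $\ve_t$. Finally, \eqref{b2} gives \eqref{dg} for $j\ge R_0$ with
$H=C(1+|p|+\hth+|\ve_t|)$. Since $4k>4$ and the measure of $\{|p|>l\}$ decays
faster than any power of $l$, Lemma~\ref{lG} applies with a constant level $l$.

\section{Passage to the limit as $R\to\infty$}\label{lim}

Denote the solutions of the cut-off system by $(p_R,u_R,\theta_R,\chi_R)$, and
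test \eqref{c3} by $K_R(\theta_R)$. The boundary term is bounded below. By
\eqref{en}, $K_R(\theta_R)\le C$ on half of $\Omega$, so that
$|K_R(\theta_R)|_{1;2}\le C(1+|\nabla K_R(\theta_R)|_2)$. With \eqref{all} we obtain
\begin{equation}\label{Kb}
\sup_t\io\int_0^{\theta_R}E_R'(v)K_R(v)\dd v+\int_0^T|K_R(\theta_R)|_{1;2}^2\dd t\le C .
\end{equation}
Thus $\theta_R$ is bounded in $L^2(0,T;X)$, and by \eqref{c3}, $E_R(\theta_R)_t$ is
bounded in $L^2(0,T;X')$. The computation in \eqref{fub} then gives
\[
c^\flat\kappa^\flat\|\delta_\tau\theta_R\|_2^2\le\iint\delta_\tau E_R(\theta_R)\,\delta_\tau K_R(\theta_R)\le C\tau .
\]
By the Kolmogorov--Riesz theorem, along a sequence $R\to\infty$ both $\theta_R$ and
$\hth_R$ converge to a function $\theta\ge\theta_T$ in $L^2(\Omega_T)$ and a.e.
Moreover, $\theta_R\to\theta$ and $K_R(\theta_R)\to K(\theta)$ weakly in
$L^2(0,T;X)$. For every $l\in(0,R]$ we have
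\[
E_R(\theta_R)\le\CV(l)+\frac1{K(l)}\int_0^{\theta_R}E_R'(v)K_R(v)\dd v .
\]
By \eqref{Kb}, the functions $E_R(\theta_R)$ are therefore uniformly integrable,
and they converge to $\CV(\theta)$ in $L^1(\Omega_T)$.

By \eqref{all}, along a further subsequence $p_R\to p$ in $L^2(\Omega;C[0,T])$ and
in $L^2(\partial\Omega\times(0,T))$. Lemma~\ref{lS}, applied to the inputs
$(p_R,\hth_R)$, shows that $(\ve_R)_t$, $(\chi_R)_t$, $\sigma^p_R$ converge in
$L^2(\Omega_T)$, and that the limit satisfies \eqref{w2} and \eqref{e4}. Testing
\eqref{c1} by $M(p_R)-M(p)$ shows that $\nabla p_R\to\nabla p$ in $L^2(\Omega_T)$.
In particular, $Q_R(\mu(p_R)|\nabla p_R|^2)\to\mu(p)|\nabla p|^2$ in measure.
Exactly as in Subsection~\ref{dis}, it follows that $\Sigma_R\to\Sigma$ weakly in
$L^2(\Omega_T)$.

We can now pass to the limit in \eqref{c1} and in the time-integrated form of
\eqref{c3}. This gives \eqref{w1} and \eqref{w3} with the initial conditions
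\eqref{ini}. The stated regularity follows from \eqref{en}, \eqref{all}, and
\eqref{Kb} by lower semicontinuity. Theorem~\ref{t1} is proved. \qed

\begin{thebibliography}{99}
\small

\bibitem{ak} B.~Albers, P.~Krej\v c\'{\i}: Unsaturated porous media flow with
thermomechanical interaction. \emph{Math. Methods Appl. Sci.} 39 (2016),
2220--2238.

\bibitem{bg} L.~Boccardo, T.~Gallou\"et: Non-linear elliptic and parabolic
equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{brg} H.~Brezis, T.~Gallou\"et: Nonlinear Schr\"odinger evolution
equations. \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{dkr} B.~Detmann, P.~Krej\v c\'{\i}, E.~Rocca: Solvability of an
unsaturated porous media flow problem with thermomechanical interaction.
\emph{SIAM J. Math. Anal.} 48 (2016), 4175--4201.

\bibitem{gk} C.~Gavioli, P.~Krej\v c\'{\i}: Phase transitions in porous media.
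\emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022), Article 72.
Numbering refers to arXiv:2111.04562.

\bibitem{gk2} C.~Gavioli, P.~Krej\v c\'{\i}: Deformable porous media with
degenerate hysteresis in gravity field. arXiv:2405.10764.

\bibitem{gm} M.~Giaquinta, L.~Martinazzi: \emph{An Introduction to the Regularity
Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed. Edizioni
della Normale, Pisa, 2012.

\bibitem{gr} P.~Grisvard: \emph{Elliptic Problems in Nonsmooth Domains}. Pitman,
Boston, 1985.

\bibitem{ks} D.~Kinderlehrer, G.~Stampacchia: \emph{An Introduction to
Variational Inequalities and Their Applications}. Academic Press, New York, 1980.

\bibitem{kb} P.~Krej\v c\'{\i}: \emph{Hysteresis, Convexity and Dissipation in
Hyperbolic Equations}. Gakk\=otosho, Tokyo, 1996.

\bibitem{krs} P.~Krej\v c\'{\i}, E.~Rocca, J.~Sprekels: Unsaturated deformable
porous media flow with phase transition. arXiv:1703.08021.

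\bibitem{ly} B.~Li, C.~Yang: Uniform BMO estimate of parabolic equations and
global well-posedness of the thermistor problem. arXiv:1304.3797.

\bibitem{pz} I.~Paw\l ow, W.~M.~Zaj\k{a}czkowski: Global regular solutions to
three-dimensional thermo-visco-elasticity with nonlinear temperature-dependent
specific heat. \emph{Commun. Pure Appl. Anal.} 16 (2017), 1331--1371.

\bibitem{rou} T.~Roub\'{\i}\v cek: Thermo-visco-elasticity at small strains with
$L^1$-data. \emph{Quart. Appl. Math.} 67 (2009), 47--71.

\bibitem{vis} A.~Visintin: \emph{Differential Models of Hysteresis}. Springer,
Berlin, 1994.

\bibitem{win} M.~Winkler: Global solvability and stabilization in
multi-dimensional small-strain nonlinear thermoviscoelasticity. arXiv:2602.05964.

\bibitem{xu} X.~Xu: Exponential integrability of temperature in the thermistor
problem. \emph{Differential Integral Equations} 17 (2004).

\end{thebibliography}

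\end{document}
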